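\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{Treelike structures of large degree in dense digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for each $\alpha>0$ there is $c>0$ such that every large digraph of order $n$ with minimum semidegree at least $(1/2+\alpha)n$ contains every orientation of every $n$-vertex graph which has maximum degree at most $cn/\log n$ and arises from a graph with at most $cn$ edges by subdividing each edge and attaching trees. Both bounds are optimal up to the value of $c$. This extends theorems of Mycroft and Naia and of Kathapurkar and Montgomery. For subdivisions in undirected graphs it suffices to have at most $cn$ branch vertices, provided that almost all subdividing paths have the same parity, and we show that this proviso is needed. In particular, a minimum degree of $(1/2+o(1))n$ forces a spanning $1$-subdivision of $K_t$ when $n=\binom{t+1}{2}$.
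\end{abstract}

\maketitle

\section{Introduction}

Koml\'os, S\'ark\"ozy and Szemer\'edi showed that a minimum degree slightly above Dirac's threshold forces all spanning trees whose degrees are not too large. They did so first for trees of bounded degree~\cite{KSS95}, and then in the following form.

\begin{theorem}[\cite{KSS01}]\label{t:KSS}
Suppose $1/n\ll c\ll\alpha$. Every graph of order $n$ with minimum degree at least $(1/2+\alpha)n$ contains every tree of order $n$ with maximum degree at most $cn/\log n$.
\end{theorem}

Mycroft and Naia~\cite{MN} extended the bounded-degree case in two directions. Their host is a digraph $G$ with large minimum semidegree $\delta^0(G)$ (the least in- or outdegree of a vertex), and the graph they embed may have cycles. Say that $Q$ is \emph{treelike over} a simple graph $Q_0$ if $Q$ can be built from $Q_0$ by appending leaves and subdividing edges, with every edge of $Q_0$ subdivided at least once. Here a \emph{leaf} is any vertex of degree one, and a path is \emph{bare} if its internal vertices have degree two.

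\begin{theorem}[\cite{MN}]\label{t:MN}
Suppose $1/n\ll\lambda\ll\alpha$. Let $Q$ have order $n$ and be treelike over $Q_0$, where $|Q_0|\le n^{0.99}$ and $\Delta(Q)\le\exp(\sqrt{\log n})$. If $Q$ has $\lambda n$ disjoint bare paths of order $7$, or $\lambda n$ disjoint edges incident to leaves, then every digraph $G$ of order $n$ with $\delta^0(G)\ge(1/2+\alpha)n$ contains every orientation of $Q$.
\end{theorem}

For trees, Kathapurkar and Montgomery~\cite{KM} went on to prove the full directed version of Theorem~\ref{t:KSS}. (For bounded-degree trees in oriented hosts, see Ara\'ujo, Santos and Stein~\cite{ASS}.) Mycroft and Naia remark that the methods of~\cite{KM} seem particular to trees, while their own cannot approach degree $n/\log n$. Our main result contains both theorems.

\begin{theorem}\label{t:main}
Suppose $1/n\ll c\ll\alpha$. Let $Q$ have order $n$ and be treelike over $Q_0$, where
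\begin{enumerate}
\item $e(Q_0)\le cn$,
\item $\Delta(Q)\le cn$, and
\item no vertex of $Q$ is adjacent to more than $cn/\log n$ leaves.
\end{enumerate}
Then every digraph $G$ of order $n$ with $\delta^0(G)\ge(1/2+\alpha)n$ contains every orientation of $Q$.
\end{theorem}

The hypotheses of Theorem~\ref{t:MN} force $e(Q_0)\le n^{0.99+o(1)}$ and $\Delta(Q)\le n^{o(1)}$. So Theorem~\ref{t:main} raises both bounds by a power of $n$, and it also removes the need for many bare paths or disjoint leaf edges. Each of (i)--(iii) is optimal up to the value of $c$. The corresponding statement for non-spanning graphs follows by adding isolated vertices to $Q_0$.

Mycroft and Naia deduce Theorem~\ref{t:MN} from a version in which $Q$, instead of being treelike, is $2$-degenerate and becomes a forest when at most $n^{0.99}$ vertices are deleted. We strengthen this version too, and find the optimal trade-off between the number of deleted vertices and the maximum degree.

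\begin{theorem}\label{t:degen}
Suppose $1/n\ll c\ll\alpha$. Let $Q$ be a $2$-degenerate graph of order $n$, and let $F\subseteq V(Q)$ be a nonempty set such that $Q-F$ is a forest and $|F|\,\Delta(Q)^2\le cn$. Then every digraph $G$ of order $n$ with $\delta^0(G)\ge(1/2+\alpha)n$ contains every orientation of $Q$.
\end{theorem}

If no leaves are appended, then $Q$ is a subdivision of $Q_0$. Pavez-Sign\'e~\cite{PS} proved that minimum degree $(1/2+\alpha)n$ forces some spanning subdivision of $K_t$ when $n\ge C(\alpha)t^2$. Confirming a conjecture from that paper, Lee~\cite{Lee} obtained the same conclusion, in digraphs, for every $H$ without isolated vertices such that $n\ge C(\alpha)e(H)$. Wang and Wei~\cite{WW1} showed that the path lengths can moreover be made to differ by at most one. Theorem~\ref{t:main} implies these results (take $Q_0$ to be the $1$-subdivision of $H$), and lets us prescribe the lengths and orientations of the paths. Prescribed lengths have also been obtained under weaker assumptions on the host, for fixed $H$~\cite{WW2}, and when almost all vertices lie on paths of at least logarithmic length~\cite{WWY}.

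In all of these results the number of subdivided edges is a small fraction of $n$. Our last theorem removes this restriction for undirected graphs.

\begin{theorem}\label{t:parity}
Suppose $1/n\ll c\ll\alpha$. Let $Q$ be a graph of order $n$ obtained from a simple graph $Q_0$ with $|Q_0|\le cn$ by replacing each edge with a path of length at least two. If the lengths of all but at most $cn$ of these paths have the same parity, then every graph $G$ of order $n$ with $\delta(G)\ge(1/2+\alpha)n$ contains $Q$.
\end{theorem}

The parity condition is needed: Proposition~\ref{p:parity} gives a subdivision of a clique, with all paths of length two or three, for which the conclusion fails. The graphs in Theorem~\ref{t:parity} may have bounded diameter, and hence linear bandwidth, so they are not covered by bandwidth theorems such as~\cite{BTW}. One consequence is that, in undirected graphs, the large constant in the results of Pavez-Sign\'e and Lee is needed only for the number of vertices of $H$.

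\begin{corollary}
Suppose $1/n\ll c\ll\alpha$, and let $G$ be a graph of order $n$ with $\delta(G)\ge(1/2+\alpha)n$. Then $G$ contains a spanning subdivision of every graph $H$ with $|H|\le cn$ and $1\le e(H)\le n-|H|$. If $n=\binom{t+1}2$, then $G$ contains the $1$-subdivision of $K_t$.
\end{corollary}

\begin{proof}
Subdivide every edge of $H$ (or $K_t$) once, lengthen one of the paths until there are $n$ vertices, and apply Theorem~\ref{t:parity}.
\end{proof}

Section~\ref{s:ideas} describes the method, and Section~\ref{s:aux} develops the tools. We prove Theorems~\ref{t:main} and~\ref{t:degen} in Section~\ref{s:main} and Theorem~\ref{t:parity} in Section~\ref{s:parity}. Section~\ref{s:examples} contains the examples showing optimality.

\section{Key proof ideas}\label{s:ideas}

We first construct a random homomorphism $\phi\colon Q\to G$ under which almost every vertex has a uniformly distributed image, and then round it to an embedding. Allocating a tree by a random walk is an idea from~\cite{KMO,MN}. There the walk runs in a reduced graph, whereas ours runs in $G$ itself, and we do not use the regularity lemma.

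\subsection{Sketch for treelike graphs}
Map the vertices of $Q_0$ independently and uniformly, and extend the map along trees using a doubly stochastic matrix. This keeps all images uniform, but it does not close cycles. The vertex $x$ which closes a cycle must go to the common neighbourhood of two earlier images, so its image need not be uniform. When degrees are large, the children of such vertices may make up almost all of $Q$.

We deal with this using a form of the guide sets of Kathapurkar and Montgomery~\cite{KM}. Inside any neighbourhood there is a random vertex having both a uniformly distributed inneighbour and a uniformly distributed outneighbour. Our observation is that this can be run backwards. Given one neighbour of $x$ with an arbitrary image and another with an independent uniform image, Bayes' rule places $x$ between them so that all children of $x$ are again uniform. Thus one subdividing vertex per edge is enough.

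\subsection{Sketch for subdivisions with many edges}
If $e(Q_0)$ is comparable to $n$, then the vertices of $Q_0$ cannot be placed uniformly. For instance, if $G$ consists of two cliques sharing $2\alpha n$ vertices, then too many paths would have to cross the intersection. We use Brouwer's fixed point theorem to find a distribution $\mu$ such that two independent samples from $\mu$ can be joined by a random walk whose internal vertices are uniform. A single $\mu$ serves all lengths of one parity.

\subsection{Sketch of the rounding}
We embed a small set $W$ which cuts $Q$ into trees of bounded order. The conditional distributions of these trees form an almost perfect fractional matching, which a theorem of Ehard, Glock and Joos~\cite{EGJ} turns into an embedding of almost all of $Q$. The remaining vertices are inserted one at a time by moving vertices of low degree, in a variant of the switching argument of~\cite{KM}.

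\section{Auxiliary concepts and results}\label{s:aux}

Until the end of Section~\ref{s:parity} we fix constants
\[
1/n\ll c\ll\eta\ll 1/D\ll 1/K\ll\eps\ll\beta\ll\gamma\ll\alpha,
\]
each sufficiently small in terms of those to its right, with $K$ an integer. We also fix a digraph $G$ of order $n$ with $\delta^0(G)\ge(1/2+\alpha)n$, and write $V=V(G)$. An undirected host is viewed as a digraph with edges in both directions. For an oriented graph $Q$, terms such as degree, tree and component refer to the underlying graph. We write $x_+=\max(x,0)$.

Let $\cN_1$ consist of $V$ and all in- and outneighbourhoods $N^-(z)$, $N^+(z)$ in $G$. Let $\cN_2\supseteq\cN_1$ consist of the intersections of two members of $\cN_1$. We use throughout that
\[
|\cN_2|\le 9n^2\qquad\text{and}\qquad |X|\ge2\alpha n\ \text{ for all }X\in\cN_2.
\]
Suppose that some neighbours of $v\in V(Q)$ have been mapped to $V$. A vertex $z\in V$ is \emph{admissible} for $v$ if mapping $v$ to $z$ preserves the directed edges between $v$ and these neighbours. If there are at most $j\in\{1,2\}$ such neighbours, then the admissible set belongs to $\cN_j$. For a homomorphism $\phi\colon Q\to G$, we write $L_\phi(v)$ for the admissible set with respect to all neighbours of $v$.

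A distribution on a finite set $\Omega$ is \emph{flat} if every element has probability $\Theta(1/|\Omega|)$. The implied constants depend only on $\alpha$, and $\gamma$ is small in terms of all of them.

\subsection{Trees and skeletons}

Call $W\subseteq V(Q)$ a \emph{skeleton} if each component of $Q-W$ is a tree joined to $W$ by at most two edges. These edges are the \emph{exits} of the component. Our first lemma is a standard one; a similar statement is used in~\cite{MN}.

\begin{lemma}\label{l:skeleton}
Let $W$ be a skeleton of a graph $Q$ of order at most $n$, let $X\subseteq V(Q)$ and let $m\ge1$. There is a skeleton $W'\supseteq W\cup X$ with $|W'\setminus W|\le2|X|+2n/m$ such that all components of $Q-W'$ have order at most $m$.
\end{lemma}

\begin{proof}
Root the components of $Q-W$. While possible, select a lowest vertex whose subtree has more than $m$ vertices, and discard that subtree. At most $n/m$ vertices are selected, and deleting them leaves components of order at most $m$.

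It now suffices to show that any vertex $x$ can be added to a skeleton together with at most one other vertex. Let $T$ be the component containing $x$. If $T$ has at most one exit, just add $x$. Otherwise consider the path in $T$ between the ends of the two exits, and first add the vertex $x'$ of this path closest to $x$. This gives a skeleton in which, if $x\ne x'$, the component containing $x$ has only one exit.
\end{proof}

During the rounding we shall discard some vertices, and must be able to restore them later. The next lemma shows that this is cheap. It uses the heavy-path decomposition of Sleator and Tarjan~\cite{ST}.

\begin{lemma}\label{l:shadow}
Let $W$ be a skeleton of a graph $Q$ of order $n$ such that all components of $Q-W$ have order at most $K$. Each $v\notin W$ can be assigned a subset $\sh(v)\ni v$ of its component, called its \emph{shadow}, so that
\begin{enumerate}
\item $\sum_{v\notin W}|\sh(v)|\le(2+\log_2K)n$, and
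\item every union $U$ of shadows has an ordering in which each vertex has at most two neighbours that are earlier or lie outside $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each component let $r$ and $r'$ be the ends of the exits, choosing them arbitrarily where exits are missing. Root the component at $r$, and call the path from $r$ to $r'$ the spine. The vertex $r'$ prefers none of its children, and every other vertex of the spine prefers its child on the spine. A vertex off the spine prefers one child with the most descendants, if it has children. Let $\sh(v)$ consist of $v$, its non-preferred children and all their descendants.

The number of $v\ne u$ with $u\in\sh(v)$ is the number of steps to a non-preferred child on the path from $r$ to $u$. At most one such step starts on the spine, and every other one at least halves the order of the current subtree. This gives (i). For (ii), note that $U$ contains all non-preferred children of each of its vertices, and order $U$ with parents before children. Apart from its non-preferred children, a vertex has at most two neighbours: one through its parent edge or the exit at $r$, and one through its preferred child or the exit at $r'$.
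\end{proof}

\subsection{Estimates and matchings}

We use Azuma's inequality in the following form (see~\cite[Section~2.4]{JLR}).

\begin{theorem}\label{t:azuma}
Let $Y$ be the final value of a martingale starting at $\EE Y$ whose $i$th difference has absolute value at most $b_i$. Then $\PP(|Y-\EE Y|\ge t)\le2\exp\bigl(-t^2/(2\sum_ib_i^2)\bigr)$. The same bound holds if $Y$ is a function of independent variables and changing the $i$th variable changes $Y$ by at most $b_i$.
\end{theorem}

\begin{lemma}\label{l:variance}
Let $Y$ be a sum of at most $n$ random variables with values in $[0,b]$. If each is pairwise independent of all but at most $3\eta n$ of the variables, then $\EE|Y-\EE Y|\le2\sqrt\eta\,bn$.
\end{lemma}

\begin{proof}
The variance of $Y$ is at most $3\eta n^2b^2$.
\end{proof}

We also need the following theorem on pseudorandom matchings. For a weight function $\omega$ and a set $E$ of edges, $\omega(E)$ denotes the total weight of $E$.

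\begin{theorem}[{\cite[Theorem~1.2]{EGJ}}]\label{t:EGJ}
Let $\delta\in(0,1)$ and $r\ge2$, put $\zeta=\delta/(50r^2)$, and let $M$ be sufficiently large. Let $\cH$ be an $r$-uniform hypergraph with maximum degree at most $M$, maximum codegree at most $M^{1-\delta}$ and at most $\exp(M^{\zeta^2})$ edges. Suppose we are given at most $\exp(M^{\zeta^2})$ functions $\omega\colon E(\cH)\to[0,\infty)$, each with $\omega(E(\cH))\ge M^{1+\delta}\max_e\omega(e)$. Then $\cH$ has a matching $\cM$ with $\omega(\cM)=(1\pm M^{-\zeta})\,\omega(E(\cH))/M$ for each of these functions.
\end{theorem}

\subsection{Random walks with uniform marginals}

\begin{lemma}\label{l:flow}
Let $0<a\le1/2$, let $H\subseteq V\times V$ have at least $(1/2+a)n$ elements in every row and column, and let $h\colon V\times V\to[0,a/n]$. There is $w\colon V\times V\to[0,2/(an)]$, supported on $H$, such that $h+w$ is doubly stochastic.
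\end{lemma}

\begin{proof}
The required row sums $r(x)$ and column sums $r'(y)$ of $w$ lie in $[1-a,1]$ and have the same total. By the max-flow min-cut theorem it suffices to check that, for all $X,Y\subseteq V$,
\[
\frac{2}{an}\,|H\cap(X\times Y)|\ \ge\ r(X)-r'(V\setminus Y)\ =\ r'(Y)-r(V\setminus X).
\]
We may assume that the right side is positive and, by symmetry, that $|X|\le|Y|$. Then $|Y|\ge|X|>(1-a)(n-|Y|)$, so $|Y|\ge(1-a)n/2$. Every row of $H$ therefore meets $Y$ at least $an/2$ times, and the left side is at least $|X|\ge r(X)$.
\end{proof}

Apply this with $a=\alpha$ and $H=E(G)$, letting $h$ be $\alpha/n$ on $E(G)$ and zero elsewhere. We obtain a doubly stochastic matrix $P$, supported on $E(G)$, with
\begin{equation}\label{e:P}
\alpha/n\le P(x,y)\le 3/(\alpha n)\qquad\text{for every edge }x\to y.
\end{equation}
We fix $P$ from now on. If $G$ is a graph, we make $P$ symmetric by averaging it with its transpose. The next lemma is our version of the guide sets of~\cite{KM}.

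\begin{lemma}\label{l:guide}
For each $N\in\cN_1$ there is a flat distribution on the walks $\xi^-\to\xi\to\xi^+$ in $G$ with $\xi\in N$, under which each of $\xi^-$ and $\xi^+$ is uniform on $V$.
\end{lemma}

\begin{proof}
Put $m(y,z)=|N\cap N^+(y)\cap N^-(z)|$, and let $H$ be the set of pairs with $m(y,z)\ge\alpha^2n$. Fix $y$, let $X=N\cap N^+(y)$, and suppose that row $y$ of $H$ has $d$ elements. As $|X|\ge2\alpha n$, we have
\[
(1/2+\alpha)n|X|\le\sum_zm(y,z)\le d|X|+\alpha^2n^2\le(d+\alpha n/2)|X|.
\]
So $d\ge(1/2+\alpha/2)n$, and the same holds for columns. Obtain $w$ from Lemma~\ref{l:flow} with $a=\alpha/2$ and $h=\alpha m/(2n^2)$. Give each walk $y\to x\to z$ with $x\in N$ the probability $(h+w)(y,z)/(n\,m(y,z))$. This lies between $\alpha/(2n^3)$ and $5/(\alpha n)^3$, and both ends are uniform.
\end{proof}

The following lemma is needed only for Theorem~\ref{t:parity}. The map to which we apply Brouwer's theorem is modelled on that of Nash~\cite{Nash}.

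\begin{lemma}\label{l:bridge}
Suppose that $G$ is a graph, and let $\ell_0\in\{2,3\}$. There is a flat distribution $\mu$ on $V$ such that, for each $\ell\equiv\ell_0\pmod 2$ with $\ell_0\le\ell\le K$, some random walk $x_0x_1\dots x_\ell$ in $G$ has the following properties.
\begin{enumerate}
\item $x_0$ and $x_\ell$ are independent with distribution $\mu$, and each other $x_i$ is uniform on $V$.
\item Given $x_0$ and $x_\ell$, each outcome has probability at most $Dn^{1-\ell}$.
\item For each $i\in J_\ell$, the walk $x_{i-1}x_ix_{i+1}$ equals any given walk of length two with probability at least $\gamma n^{-3}$. Here $J_{\ell_0}=\{1\}$, and $J_\ell=\{2,4,\dots,\ell-\ell_0\}$ for $\ell>\ell_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with $\ell=\ell_0$. Let $\Omega$ be the set of walks with $\ell_0-1$ vertices, and let $\Sigma$ be the compact convex set of distributions on $\Omega$ that are invariant under reversal. Define $\pi\in\Sigma$ by $\pi(x)=1/n$ if $\ell_0=2$, and by $\pi(xy)=P(x,y)/n$ if $\ell_0=3$. For $s,t\in V$, let $\Omega_{st}$ consist of the walks in $\Omega$ that start in $N(s)$ and end in $N(t)$. For $\nu\in\Sigma$, let $d_\nu(s)$ be the $\nu$-probability of starting in $N(s)$. Then
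\[
\nu(\Omega_{st})\ge d_\nu(s)+d_\nu(t)-1\qquad\text{and}\qquad\sum_sd_\nu(s)\ge(1/2+\alpha)n.
\]
Put $a=\alpha/2$, and let $\mu^0_\nu$ be the distribution on $V$ proportional to $(d_\nu(s)-1/2-a)_+$. The normalising sum is at least $an$, so $\mu_\nu^0$ is continuous in $\nu$ and is everywhere at most $1/(\alpha n)$. Hence $\mu_\nu=(1-a)\mu^0_\nu+a/n$ is flat.

Choose $s$ and $t$ independently from $\mu_\nu$, and then choose $w\in\Omega_{st}$ with probability proportional to $\tilde\nu(w)$, where $\tilde\nu=\nu+a\pi$. The distribution $F_\nu$ of $w$ belongs to $\Sigma$, is continuous in $\nu$, and is given by
\begin{equation}\label{e:F}
F_\nu(w)=\tilde\nu(w)\;\EE\,\frac{\mathbf 1[w\in\Omega_{st}]}{\tilde\nu(\Omega_{st})}.
\end{equation}
We always have $\tilde\nu(\Omega_{st})\ge a\pi(\Omega_{st})\ge2a\alpha$. With probability at least $1-2a$ both $s$ and $t$ lie in the support of $\mu^0_\nu$, and then $\tilde\nu(\Omega_{st})\ge\alpha$. So the expectation in~\eqref{e:F} is at most $1/\alpha+2a/(2a\alpha)=1/a$, and therefore
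\begin{equation}\label{e:face}
F_\nu(w)\le\pi(w)\qquad\text{whenever }\nu(w)=0.
\end{equation}

Let $g_\nu=(\pi-F_\nu)_+$. By Brouwer's theorem, the map $\nu\mapsto(\nu+g_\nu)/(1+g_\nu(\Omega))$ has a fixed point $\nu\in\Sigma$, and for this $\nu$ we have $g_\nu=g_\nu(\Omega)\nu$. Suppose that $F_\nu\ne\pi$. Then $g_\nu(\Omega)>0$, and some $w$ has $F_\nu(w)>\pi(w)$. It follows that $g_\nu(w)=0$ and so $\nu(w)=0$, contradicting~\eqref{e:face}. Thus $F_\nu=\pi$, and the walk $swt$ satisfies (i) with $\mu=\mu_\nu$. The expectation in~\eqref{e:F} is at least $(a/2)^2/2$, so $a\pi\le\tilde\nu\le8\pi/a^2$. Hence the distribution of $swt$ is flat on the walks of length $\ell_0$, which gives (ii) and (iii).

For larger $\ell$, let $\sigma$ be the distribution of the first two vertices of this walk. Then $\tau(s,x,y)=\sigma(s,x)P(x,y)$ is a flat distribution on the walks of length two. Suppose we have a suitable walk $x_0\dots x_\ell$ in which $(x_0,x_1)$ has distribution $\sigma$. Choose $y$ from $P(x_1,\cdot)$, and then choose $x'$ with probability proportional to $\tau(x_0,x',y)$. The latter choice is flat on $N(x_0)\cap N(y)$. We claim that $x_0x'yx_1\dots x_\ell$ is suitable for $\ell+2$.

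Indeed, $(x_0,x_1,y)$ has distribution $\tau$, and hence so has $(x_0,x',y)$. Thus $(x_0,x')$ has distribution $\sigma$, and $x'$ and $y$ are uniform, giving (i). Each new vertex takes any given value with conditional probability at most $1/(\gamma n)$. As there are fewer than $K$ steps in all, this gives (ii). Finally, for a given walk $uvw$, summing over the at least $2\alpha n$ values of $x_0$ in $N(u)\cap N(w)$ shows that $\PP(x'yx_1=uvw)\ge\gamma n^{-3}$. This is (iii) for $i=2$, and the other cases are inherited.
\end{proof}

\subsection{From homomorphisms to embeddings}

\begin{definition}
Let $j\in\{1,2\}$, let $I$ be an independent set of vertices of degree at most $j$ in $Q$, and let $B\subseteq V$. A homomorphism $\phi\colon Q\to G$ is \emph{$(I,j,B)$-flexible} if
\begin{enumerate}[label=(F\arabic*)]
\item for each $X\in\cN_2$, at least $\beta n$ vertices $x\in I$ have $\phi(x)\in X$, and
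\item for each $X\in\cN_j$ and $y\in V\setminus B$, at least $\beta n$ vertices $x\in I$ have $\phi(x)\in X$ and $y\in L_\phi(x)$.
\end{enumerate}
\end{definition}

Given a skeleton $W$ and a random homomorphism $\phi$, we write $\PP_W$ for probability conditional on $\phi|_W$, and put $p_v(z)=\PP_W(\phi(v)=z)$. Given also an embedding $\psi$ of $Q[W]$, we call a component of $Q-W$ \emph{damaged} if it has a neighbour $w\in W$ with $\psi(w)\ne\phi(w)$.

\begin{lemma}\label{l:round}
Let $Q$ be an oriented graph of order $n$, and fix $I$ and $j$ as above. Let $W$ be a skeleton with $|W|\le10n/K$ such that all components of $Q-W$ have order at most $K$. Let $\phi\colon Q\to G$ be a random homomorphism, let $\psi$ be a random embedding of $Q[W]$ in $G$ on the same probability space, and let $B\subseteq V$ be determined by $\phi|_W$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\phi(v)$ is uniform on $V$ for each $v\notin W$;
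\item $\PP_W(\phi|_T=f)\le Dn^{-|T|}$ for each component $T$ of $Q-W$ and each map $f$;
\item for each $v\notin W$, the random vectors $p_v$ and $p_u$ are independent for all but at most $3\eta n$ vertices $u\notin W$;
\item with probability at least $0.9$, the map $\phi$ is $(I,j,B)$-flexible, $B\subseteq\psi(W)$, and at most $\eps n$ vertices lie in damaged components.
\end{enumerate}
Then $G$ contains $Q$.
\end{lemma}

\begin{proof}
\emph{Fixing the skeleton.} Take shadows from Lemma~\ref{l:shadow}, write $k=2+\log_2K$, and put
\[
\lambda(z)=\sum_{v\notin W}p_v(z),\qquad\lambda^*(z)=\sum_{v\notin W}|\sh(v)|\,p_v(z),\qquad
\Xi=\sum_{z\in V}\Bigl(K(\lambda(z)-1)_++(\lambda^*(z)-k)_+\Bigr).
\]
By (a) we have $\EE\lambda(z)\le1$ and $\EE\lambda^*(z)\le k$, and by (b) we have $p_v(z)\le D/n$. So (c) and Lemma~\ref{l:variance} give $\EE\,\Xi\le4KD\sqrt\eta\,n\le\eps n/10$. By Markov's inequality, $\Xi>\eps n$ has probability at most $0.1$, and $\PP_W(\phi\text{ is flexible})<1/2$ has probability at most $0.2$. We may therefore fix outcomes of $\phi|_W$ and $\psi$ for which neither event occurs and the last two statements of (d) hold.

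\smallskip\noindent
\emph{A fractional matching.} A \emph{placement} is a pair $(T,f)$, with $T$ a component of $Q-W$, such that $t(T,f):=\PP_W(\phi|_T=f)$ is positive. We decrease $t$ to a function $t'$ in three steps, and bound the resulting loss in $\sum|T|\,t(T,f)$.
\begin{itemize}
\item Set the value to zero if $T$ is damaged or $f$ is not injective. By (b) this loses at most $\eps n+K^2D$.
\item Divide by $\max\{1,\max_{v\in T}\lambda(f(v))\}$. This loses at most $K\sum_z(\lambda(z)-1)_+\le\eps n$.
\item Round down to a multiple of $1/M$, where $M=n^{K+1}$. There are at most $M$ placements, so this loses at most $K$.
\end{itemize}
In total,
\begin{equation}\label{e:loss}
\sum_{(T,f)}|T|\,\bigl(t(T,f)-t'(T,f)\bigr)\le3\eps n.
\end{equation}
Form a $(K+2)$-uniform hypergraph $\cH$ whose vertices include the components of $Q-W$ and the elements of $V$. Each placement $(T,f)$ contributes $Mt'(T,f)$ edges, each consisting of the vertex $T$, the image of $f$, and $K+1-|T|$ new vertices that lie in no other edge. Then $\cH$ has at most $Mn$ edges, and maximum degree at most $M$ by the second step. By (b) its codegrees are at most $MKD/n\le M^{1-\delta}$, where $\delta=1/(2K+2)$, so that $M^\delta=\sqrt n$.

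\smallskip\noindent
\emph{An almost spanning embedding.} Let $\omega_0(T,f)$ count the vertices of $T$ that lie in no shadow $\sh(v)$ with $f(v)\in\psi(W)$. Then
\[
\sum t\,\omega_0\ \ge\ n-|W|-\sum_{z\in\psi(W)}\lambda^*(z)\ \ge\ n-(k+1)|W|-\Xi\ \ge\ (1-2\eps)n.
\]
For each of the at most $10n^3$ requirements in (F1) and (F2), let $\omega(T,f)$ count the vertices of $I\cap V(T)$ which meet that requirement when $\phi|_T=f$. Since $\PP_W(\phi\text{ is flexible})\ge1/2$, we have $\sum t\,\omega\ge\beta n/2-|W|$.

All these functions are at most $|T|$. Regard them as functions on $E(\cH)$. By~\eqref{e:loss} we have $\omega_0(E(\cH))\ge(1-5\eps)Mn$ and $\omega(E(\cH))\ge\beta Mn/3$. So Theorem~\ref{t:EGJ} gives a matching $\cM$ with $\omega_0(\cM)\ge(1-6\eps)n$, and with $\omega(\cM)\ge\beta n/4$ for every requirement. Let $U$ be the set of vertices outside $W$ not counted by $\omega_0(\cM)$. Then $U$ is a union of shadows and $|U|\le6\eps n$. The map $\psi$ and the placements in $\cM$ combine to give an embedding $\varrho$ of $Q-U$.

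\smallskip\noindent
\emph{Switching.} We insert the vertices of $U$ in the order given by Lemma~\ref{l:shadow}(ii), moving two vertices of $I$ each time. Call $x\in I\setminus W$ \emph{fresh} if it is not in $U$, has no neighbour in $U$ and has not yet been moved. As $I$ is independent, a fresh vertex keeps both its original image and its original admissible set $L(x)\in\cN_j$. At most $2|U|$ vertices outside $U$ have a neighbour in $U$. So at all times each requirement is met by at least $\beta n/4-5|U|\ge2$ fresh vertices.

Let $v$ be the next vertex of $U$, let $X\in\cN_2$ be its admissible set, and let $y$ be an unused vertex of $G$. Then $y\notin B$, because $B\subseteq\psi(W)$. Choose a fresh $x_1$ with $\varrho(x_1)\in X$, and then a fresh $x_2\ne x_1$ with $\varrho(x_2)\in L(x_1)$ and $y\in L(x_2)$. Simultaneously map $v$ to $\varrho(x_1)$, $x_1$ to $\varrho(x_2)$ and $x_2$ to $y$. The vertices $v,x_1,x_2$ are pairwise non-adjacent, so the result is again an embedding. After $|U|$ steps we have embedded $Q$.
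\end{proof}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:degen}}\label{s:main}

We deduce both theorems from a more general statement.

\begin{definition}\label{d:frame}
Let $Z,S\subseteq V(Q)$ be disjoint sets whose union is a skeleton. Call the components of $Q-Z-S$ \emph{pieces}, and call a piece \emph{constrained} if it has two exits or has an exit to $Z$. The pair $(Z,S)$ is a \emph{frame} if
\begin{enumerate}
\item $Q[Z]$ is $2$-degenerate, and no vertex of $S$ has a neighbour in $Z\cup S$;
\item each piece has at most $\eta n$ vertices, as has the union of the pieces adjacent to any one vertex of $S$;
\item if a piece has two exits, then they lead to distinct vertices, not both in $Z$;
\item $|Z\cup S|\le\eta n$, and at most $\eta n$ pieces are constrained.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:frame}
If an oriented graph $Q$ of order $n$ has a frame, and none of its vertices is adjacent to more than $cn/\log n$ leaves, then $G$ contains $Q$.
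\end{theorem}

\subsection{Finding a frame}
We first show that the graphs in Theorems~\ref{t:main} and~\ref{t:degen} have frames. They are $2$-degenerate, and we may assume that $\Delta:=\Delta(Q)\ge1$. In Theorem~\ref{t:degen} we have $\Delta\le\sqrt n$, so the condition on leaves holds there too.

Suppose that $(Z_1,S_1)$ satisfies (i) and (ii), and satisfies (iii) except for $q$ pieces which have two exits to $Z_1$. In each of these pieces consider the path between the ends of the exits. If it has at most two vertices, add them to $Z_1$. Otherwise add one of its internal vertices to $S_1$. The resulting pair satisfies (i)--(iii). Each of its constrained pieces either has an exit to the enlarged set $Z_1$, or is an original piece with two exits to $S_1$. So we obtain a frame provided that
\begin{equation}\label{e:frame}
(|Z_1|+2q)\Delta+|S_1|+q'\le\eta n,
\end{equation}
where $q'$ is the number of original pieces with two exits to $S_1$.

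For Theorem~\ref{t:main}, let $S_0$ be the set of non-isolated vertices of $Q_0$. This is an independent set and a skeleton of $Q$, and $|S_0|\le2cn$. By Lemma~\ref{l:skeleton} we may add a set $Y$ of at most $2/\eta$ vertices to obtain a skeleton whose pieces have order at most $\eta n$. Let $Z_1$ consist of $Y$, the at most $4/\eta$ neighbours of $Y$ in $S_0$, and the at most $2/\eta$ vertices of $S_0$ whose adjacent pieces have more than $\eta n$ vertices in total. Put $S_1=S_0\setminus Z_1$. Then (i) and (ii) hold. Since $Q_0$ is simple, each cycle of $Q$ has at least three vertices in $S_0$. So no piece has two exits to the same vertex, and no two pieces join the same two vertices. Hence $q\le|Z_1|^2\le64/\eta^2$. Also $q'\le e(Q_0)\le cn$ and $\Delta\le cn$, which gives~\eqref{e:frame}.

For Theorem~\ref{t:degen}, apply Lemma~\ref{l:skeleton} to the forest $Q-F$, starting from the empty skeleton. We obtain a skeleton $Y$ of $Q-F$ that contains all neighbours of $F$ in $Q-F$, has pieces of order at most $\eta n$, and satisfies $|Y|\le2|F|\Delta+2/\eta$. Take $Z_1=F\cup Y$ and $S_1=\emptyset$. The pieces with two exits correspond to the edges of a forest on $Y$, so $q\le|Y|$. The left side of~\eqref{e:frame} is thus at most $7|F|\Delta^2+6\Delta/\eta\le\eta n$.

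\smallskip
It remains to prove Theorem~\ref{t:frame}. Fix $Q$ and a frame $(Z,S)$. We verify the hypotheses of Lemma~\ref{l:round}, with $B=\emptyset$.

\subsection{The random homomorphism}
If a piece has an exit to $S$, choose one such exit $sr$ with $s\in S$, root the piece at $r$, and regard $s$ as the parent of $r$. If the only exit of a piece leads to $Z$, root the piece at the end of that exit. Root the remaining pieces arbitrarily. Each constrained piece now has exactly one exit which is not a parent edge. We call its end $x$ in the piece \emph{guided}, and its other end the \emph{anchor} of $x$.

Order $V(Q)$ by listing $Z$, then $S$, and then the pieces one at a time, each in depth-first order. The earlier neighbours of a vertex $v\notin Z$ are its parent and its anchor, where these exist. Let $\phi|_Z$ be a fixed embedding of $Q[Z]$, which can be found greedily since $Q[Z]$ is $2$-degenerate and $|Z|<2\alpha n$. We choose the other images in order, and write $A(v)$ for the admissible set of $v$ at its turn. For a guided vertex $x$, let $N_x\in\cN_1$ be the admissible set with respect to the anchor alone, and let $\xi_x^-\to\xi_x\to\xi_x^+$ have the distribution given by Lemma~\ref{l:guide} for $N_x$. The distribution of $\phi(v)$ is as follows, where $\circ\in\{-,+\}$.
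\begin{enumerate}[label=(R\arabic*)]
\item If $v$ has no earlier neighbour, it is uniform on $V$.
\item If $v$ has a parent $u$ and neither is guided, it is $P(\phi(u),\cdot)$ if $u\to v$, and $P(\cdot,\phi(u))$ if $v\to u$.
\item If $v$ is guided, it is the distribution of $\xi_v$. If $v$ has a parent $u\in N_Q^\circ(v)$, we condition on $\xi_v^\circ=\phi(u)$.
\item If $v\in N_Q^\circ(x)$ is a child of a guided vertex $x$, it is the distribution of $\xi_x^\circ$ conditioned on $\xi_x=\phi(x)$.
\end{enumerate}
In each case the distribution is flat on $A(v)$. So $\phi$ is a homomorphism, and
\begin{equation}\label{e:flat}
\gamma/n\le\PP(\phi(v)=z\mid\text{earlier images})\le1/(\gamma n)\qquad\text{for all }v\notin Z\text{ and }z\in A(v).
\end{equation}

\begin{claim}\label{c:uniform}
If a guided vertex $x$ has a parent $u$, then $\phi(u)$ is uniform and independent of $N_x$. Every vertex outside $Z$ that is not guided has a uniform image.
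\end{claim}

\begin{proof}
Rule (R2) preserves uniformity, as $P$ is doubly stochastic. The image $\phi(u)$ arises by zero or more applications of (R2) from $\phi(s)$, where $s\in S$ is the parent of the root of the piece containing $x$. By Definition~\ref{d:frame}(iii), $s$ is not the anchor of $x$. This gives the first statement. Since $\xi_x^\circ$ is also uniform, it follows that, given $N_x$, the image $\phi(x)$ has the distribution of $\xi_x$. This is also true when $x$ has no parent. So (R4) gives each child of $x$ a uniform image, and the second statement follows.
\end{proof}

For a piece $T$, let $\bar T$ consist of the vertices of $T$ and their neighbours. The maps $\phi|_{\bar T}$ and $\phi|_{\bar T'}$ are independent unless $T=T'$ or the two pieces have a common neighbour in $S$. By Definition~\ref{d:frame}(ii), for each piece $T$,
\begin{equation}\label{e:indep}
\text{at most $3\eta n$ vertices lie in pieces $T'$ for which $\phi|_{\bar T}$ and $\phi|_{\bar T'}$ are dependent.}
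\end{equation}

By Lemma~\ref{l:skeleton} there is a skeleton $W$, containing $Z$, $S$ and all guided vertices, such that $|W|\le3\eta n+2n/K\le10n/K$ and all components of $Q-W$ have order at most $K$. Claim~\ref{c:uniform} gives hypothesis (a) of Lemma~\ref{l:round}.

The probability of an outcome of $\phi$ is a product with one factor for each $v\notin Z$. This factor involves only the images of $v$, of its parent, and possibly of an anchor, which lies in $W$. So no factor involves two components of $Q-W$. Let $C$ be such a component, contained in the piece $T$. Given $\phi|_W$, the distribution of $\phi|_C$ is proportional to the product of the at most $K+2$ factors involving $C$. It is therefore determined by $\phi|_{\bar T\cap W}$, and~\eqref{e:indep} gives (c). Moreover, by~\eqref{e:flat}, any two homomorphic extensions of $\phi|_W$ to $C$ have conditional probabilities within a factor $\gamma^{-2K-4}$ of each other. Lemma~\ref{l:shadow}(ii), with $U=V(C)$, shows that there are at least $(2\alpha n)^{|C|}$ such extensions. This gives (b).

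\subsection{Embedding the skeleton}
We generate a second homomorphism $\phi'$ alongside $\phi$, starting with $\phi'|_Z=\phi|_Z$. At the turn of $v$, let $\kappa$ and $\kappa'$ be the distributions which the rules prescribe given the earlier values of $\phi$ and $\phi'$ respectively. If $v\in W$, condition $\kappa'$ on avoiding the $\phi'$-images of the earlier vertices of $W$. By~\eqref{e:flat}, this changes $\kappa'$ by at most $\theta:=10/(\gamma K)$ in total variation distance. Now draw $\phi(v)$ and $\phi'(v)$ from an optimal coupling of the two distributions. The distribution of $\phi$ is unchanged, and $\psi=\phi'|_W$ is an embedding of $Q[W]$.

Let $d(v)=\PP(\phi(v)\ne\phi'(v))$. Write $u$ for the parent of $v$, reading $d(u)$ as zero if there is none. Under (R1) we have $d(v)\le\theta$, so $d\le\theta$ at every anchor. Under (R3) and (R4) it follows that $d(v)\le d(u)+2\theta$. By~\eqref{e:P}, any two rows of $P$ are at total variation distance at most $1-2\alpha^2\le1-\gamma$, and so are any two columns. Hence under (R2) we have
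\[
d(v)\le(1-\gamma)d(u)+\theta,
\]
which preserves any upper bound on $d$ that is at least $\theta/\gamma$. Along the ancestors of a vertex, each of (R3) and (R4) is used at most once. So $d(v)\le\theta/\gamma+4\theta\le\eps/100$ for all $v$, and each component of $Q-W$ is damaged with probability at most $\eps/50$. By Markov's inequality, with probability at least $0.98$ at most $\eps n$ vertices lie in damaged components.

\subsection{Flexibility}
To establish (d), it remains to find $I$ and $j$ such that $\phi$ is $(I,j,\emptyset)$-flexible with probability at least $0.95$.

\smallskip\noindent
\textbf{Case 1: at most $n/10$ vertices of pieces are childless.}
Then at most $n/10$ vertices of pieces have two or more children. Split the vertices of the pieces, in order, into blocks of four, ignoring any remainder. At least $(1-\eta)n/4-1-n/5-\eta n\ge n/25$ blocks consist only of vertices which are not guided and have exactly one child. In such a block $v_1v_2v_3v_4$, each vertex after the first is the child of the one before, because the order is depth-first. Let $I$ be the set of the vertices $v_3$ of these blocks, and let $j=2$.

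Fix $X\in\cN_2$ and $y\in V$, and condition on all images before such a block. We count the outcomes for the block in which $\phi(v_3)\in X$ and $y\in L_\phi(v_3)$. Choose $\phi(v_3)\in X$. Then choose $\phi(v_2)$ and $\phi(v_4)$ as common neighbours of $\phi(v_3)$ and $y$ in the appropriate directions. Finally choose $\phi(v_1)$ as an appropriate neighbour of $\phi(v_2)$ in the set $A(v_1)\in\cN_1$. Each choice has at least $2\alpha n$ options, so by~\eqref{e:flat} these outcomes have total probability at least $(2\alpha\gamma)^4$. Theorem~\ref{t:azuma} and a union bound over $X$ and $y$ show that (F2) holds with probability $1-o(1)$. As $j=2$, this implies (F1).

\smallskip\noindent
\textbf{Case 2: more than $n/10$ vertices of pieces are childless.}
At least $n/11$ of these are not guided, and so have no neighbour except possibly a parent. Among them choose a set $I$ with $|I|\ge n/33$ such that either all $x\in I$ are isolated, or there is a sign $\circ$ such that each $x\in I$ has a parent $u_x\in N_Q^\circ(x)$. Let $j=1$.

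\begin{claim}\label{c:cover}
With probability at least $0.98$, every $y\in V$ lies in $L_\phi(x)$ for at least $\gamma^2n$ vertices $x\in I$.
\end{claim}

\begin{proof}
This is trivial if the vertices of $I$ are isolated. Otherwise $y\in L_\phi(x)$ exactly when $\phi(u_x)\in N^\circ(y)$. We first note that
\[
\EE\,|A(u)\cap N^\circ(y)|\ge\alpha n\qquad\text{for all }u\notin Z\text{ and }y\in V.
\]
This is clear if $u$ has at most one earlier neighbour. Otherwise $u$ is guided and has a parent. By Claim~\ref{c:uniform}, given $N_u$, each of the at least $2\alpha n$ vertices of $N_u\cap N^\circ(y)$ then lies in $A(u)$ with probability at least $1/2$.

Let $h(z)$ count the $x\in I$ with $z\in A(u_x)$. By~\eqref{e:indep} and Lemma~\ref{l:variance}, we have $\EE\sum_z|h(z)-\EE h(z)|\le2\sqrt\eta\,n^2$. So with probability at least $0.99$ we have, for all $y$ simultaneously,
\begin{equation}\label{e:cover}
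\sum_{x\in I}|A(u_x)\cap N^\circ(y)|=\sum_{z\in N^\circ(y)}h(z)\ge\frac{\alpha n^2}{33}-200\sqrt\eta\,n^2\ge2\gamma n^2.
\end{equation}

Let $b_u$ be the number of $x\in I$ with $u_x=u$. The condition on leaves gives $\sum_ub_u^2\le cn^2/\log n$. For fixed $y$, the sum
\[
\sum_ub_u\Bigl(\mathbf 1[\phi(u)\in N^\circ(y)]-\PP\bigl(\phi(u)\in N^\circ(y)\mid\text{earlier images}\bigr)\Bigr)
\]
is the final value of a martingale. By Theorem~\ref{t:azuma} it is less than $-\gamma^2n$ with probability at most $2\exp(-\gamma^4\log n/(2c))\le n^{-2}$. When~\eqref{e:cover} holds, the subtracted terms total at least $2\gamma^2n$, by~\eqref{e:flat}. A union bound over $y$ proves the claim.
\end{proof}

No rule depends on the image of a vertex of $I$, so we may expose these images last. Condition on an outcome of the other images for which the conclusion of Claim~\ref{c:cover} holds. The images of the vertices $x\in I$ are then independent, and satisfy~\eqref{e:flat} with $A(x)=L_\phi(x)\in\cN_1$. The expected count in (F1) is at least
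\[
\frac\gamma n\sum_{x\in I}|L_\phi(x)\cap X|\ge\gamma^3|X|\ge2\alpha\gamma^3n.
\]
In (F2) we have $X\in\cN_1$, so $|L_\phi(x)\cap X|\ge2\alpha n$ for each $x$, and the expected count is again at least $2\alpha\gamma^3n$. By Theorem~\ref{t:azuma} and a union bound, all the counts are at least $\beta n$ with probability $1-o(1)$.

\smallskip
Thus (d) holds in both cases, and Lemma~\ref{l:round} shows that $G$ contains $Q$. This proves Theorem~\ref{t:frame}, and with it Theorems~\ref{t:main} and~\ref{t:degen}.\qed

\section{Proof of Theorem~\ref{t:parity}}\label{s:parity}

Now $G$ is a graph. Orient $Q$ arbitrarily; we again verify the hypotheses of Lemma~\ref{l:round}.

\subsection{Cutting the paths}
Choose $\ell_0\in\{2,3\}$ so that all but at most $cn$ of the subdividing paths have length congruent to $\ell_0$ modulo $2$. Call a path \emph{regular} if its length has this parity and lies between $2$ and $K$. At most $cn+n/K$ subdividing paths are not regular, and we cut each of these as follows. Let $k\in\{K-3,K-2\}$ have the parity of $\ell_0$. Cut off segments of length $k$ until the remainder has length at most $K$. If the remainder has the wrong parity and length at least five, cut a segment of length three off it. At most one of the resulting segments is not regular, and its length is between two and four. Each uncut path counts as a single segment.

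Let $S$ consist of $V(Q_0)$ and the cutting points, and let $W$ consist of $S$ and the internal vertices of the irregular segments. Then
\[
|W|\le cn+n/k+4(cn+n/K)\le10n/K,
\]
and the components of $Q-W$ are the interiors of the regular segments. The segments form the edges of a simple graph on $S$. Its maximum degree $\Delta$ satisfies $1\le\Delta\le\min(cn,|S|)$. For $s\in S$, let $b_s$ be the number of internal vertices of regular segments ending at $s$. Then
\begin{equation}\label{e:b}
b_s\le K\Delta\le\eta n,\qquad\sum_sb_s\le2n\qquad\text{and}\qquad\sum_sb_s^2\le2K\Delta n.
\end{equation}

\subsection{The random homomorphism}
Take $\mu$ from Lemma~\ref{l:bridge}, and map the vertices of $S$ independently according to $\mu$. Independently map each regular segment to the random walk of the same length from that lemma, conditioned on its ends. Map each irregular segment to a walk determined by the images of its ends; one exists since any two vertices have a common neighbour. Conditioning on $\phi|_W$ is then the same as conditioning on $\phi|_S$. Hypotheses (a) and (b) follow from Lemma~\ref{l:bridge}(i) and (ii). Each $p_v$ depends only on the images of the two ends of the segment containing $v$, so~\eqref{e:b} gives (c).

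\subsection{Flexibility}
Let $j=2$, and let $I$ contain, from each regular segment of length $\ell$, the vertices in positions $J_\ell$. This set is independent, and $|I|\ge n/5$ because $|J_\ell|\ge(\ell-1)/4$. For $y,z\in V$ put
\[
q_y(z)=\sum_{x\in I}\PP_W\bigl(\phi(x)=z\text{ and }y\in L_\phi(x)\bigr)\qquad\text{and}\qquad\Phi_y=\sum_z|q_y(z)-\EE q_y(z)|,
\]
and let $B=\{y:\Phi_y>2\beta n\}$.

Each summand of $q_y(z)$ is at most $D/n$ and depends only on the images of the ends of one segment. So Lemma~\ref{l:variance} gives $\EE\Phi_y\le2\sqrt\eta\,Dn\le\beta n$. Changing $\phi(s)$ for one $s\in S$ changes $\Phi_y$ by at most $2b_s$. By Theorem~\ref{t:azuma} and~\eqref{e:b},
\[
\EE|B|\le\Delta\cdot\frac{2n}{\Delta}\exp\Bigl(-\frac{\beta^2}{16K}\cdot\frac n\Delta\Bigr)\le\frac{\eps\Delta}{400},
\]
where the last step uses $n/\Delta\ge1/c$. Hence $|B|\le\eps\Delta/4$ with probability at least $0.99$.

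Since $y$ and $z$ have at least $2\alpha n$ common neighbours, Lemma~\ref{l:bridge}(iii) gives $\EE q_y(z)\ge|I|(2\alpha n)^2\gamma n^{-3}\ge\gamma^2$. So for $y\notin B$ and $X\in\cN_2$, the count in (F2) has conditional expectation
\[
\sum_{z\in X}q_y(z)\ge2\alpha\gamma^2n-2\beta n\ge2\beta n.
\]
Given $\phi|_W$ the segments are independent, and each contributes at most $K$ to this count. By Theorem~\ref{t:azuma} and a union bound, (F2) holds with probability $1-o(1)$. It implies (F1) whenever $B\ne V$.

\subsection{Embedding the skeleton}
Every injection $S\to V$ extends greedily to an embedding of $Q[W]$, since $S$ is independent, the other vertices of $W$ have degree two, and $|W|<2\alpha n$. If $|B|>\eps\Delta/4$, let $\psi$ be any embedding of $Q[W]$. Otherwise let $S'$ consist of the $|B|$ vertices of $S$ with the smallest values of $b_s$, so that
\[
\sum_{s\in S'}b_s\le2n|B|/|S|\le\eps n/2.
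\]
Let $S''$ be the set of vertices of $S$ which share their $\phi$-image with another vertex of $S$. Put $\psi=\phi$ on $S\setminus(S'\cup S'')$. Use vertices of $S'$ to cover the vertices of $B$ not yet covered, and extend $\psi$ to an embedding of $Q[W]$. Then $B\subseteq\psi(W)$.

As $\mu$ is flat, $\PP(s\in S'')\le|S|/(\gamma n)\le10/(\gamma K)$ for each $s\in S$. By Markov's inequality, $\sum_{s\in S''}b_s\le\eps n/2$ with probability at least $0.99$. Every damaged component is adjacent to $S'\cup S''$. So the three statements in (d) hold together with probability at least $0.97$, and Lemma~\ref{l:round} completes the proof.\qed

\section{Extremal examples}\label{s:examples}

Condition (iii) of Theorem~\ref{t:main} is optimal by the example of~\cite{KSS01}. The random graph $G(n,0.9)$ typically has no dominating set of size $(\log n)/3$. So it contains no spanning tree whose non-leaves are that few, and such trees exist with maximum degree $O(n/\log n)$.

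Our other examples share a host. For $k\ge8$ and large $n$, partition $n$ vertices into a set $V_0$ of size $(1/2-1/k^2)n$ and sets $V_1,\dots,V_k$ of equal size; we ignore rounding. Let $G_k$ be the graph in which $V_0$ is independent and is joined to all other vertices, and in which each $V_i$ with $i\ge1$ induces a complete bipartite graph whose smaller class $C_i$ has size $2n/k^2$. There are no other edges. Then $\delta(G_k)=(1/2+1/k^2)n$. Every edge avoiding $V_0$ meets $C=\bigcup_iC_i$, and $|C|=2n/k$. In this section implied constants are absolute.

Every odd cycle of $G_k$ meets $C$, so for $k>18$ there is no spanning collection of disjoint $9$-cycles. Thus neither condition (i) of Theorem~\ref{t:main} nor the bound on $|Q_0|$ in Theorem~\ref{t:parity} can be omitted. For condition (ii), take the tree whose root has $(n-1)/3$ children, each with two leaves. In a copy of this tree, all but $O(n/k)$ of the leaves would lie in $V_0$ if the root does, and outside $V_0$ otherwise. Both are impossible for large $k$.

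The next proposition shows that the parity condition in Theorem~\ref{t:parity} is optimal up to the value of $c$. It also shows that in Theorem~\ref{t:main} the bound on $e(Q_0)$ cannot be replaced by $|Q_0|=O(\sqrt n)$.

\begin{proposition}\label{p:parity}
For each $0<\rho\le1/2$ there is $k$ such that the following holds for all large $t$. Some subdivision $Q$ of $K_t$, of order $n$ say, has at most $\rho n$ paths of length two, has all other paths of length three, and is not contained in the $n$-vertex graph $G_k$.
\end{proposition}

\begin{proof}
Independently give each path length two with probability $\rho$, and length three otherwise. By Theorem~\ref{t:azuma} and a union bound, there is an outcome in which $n=(2-\rho+o(1))\binom t2$, at most $\rho n$ paths have length two, and every set of $b$ branch vertices spans at least $b^2/4-o(n)$ paths of length three.

Suppose that $Q\subseteq G_k$, with $t_i$ branch vertices in $V_i$. A path of length three with both ends in $V_0$ has an internal vertex in $C$. So $t_0=O(\sqrt{n/k})$, and at most $t_0t=O(n/\sqrt k)$ paths have an end in $V_0$. A path avoiding $V_0$ lies within a single $V_i$, so the number of such paths is at most
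\[
\sum_{i\ge1}\min(t_i^2,n/k)\le\sum_{i\ge1}t_i\sqrt{n/k}=O(n/\sqrt k).
\]
Every other path has an internal vertex in $V_0$. Hence $|V_0|\ge n/(2-\rho)-O(n/\sqrt k)$, which exceeds $n/2$ for large $k$. This is a contradiction.
\end{proof}

Finally, the trade-off in Theorem~\ref{t:degen} is optimal throughout its range.

\begin{proposition}
Let $f\ge3$ be a multiple of three, let $d\ge2$ be even, and suppose that $n=f(1+d+d^2)$ is large. There is a $2$-degenerate graph $Q$ of order $n$, not contained in $G_8$, with a set $F$ of $f$ vertices such that $Q-F$ is a forest and $f\Delta(Q)^2\le10n$.
\end{proposition}

\begin{proof}
Let $F=\{s_1,\dots,s_f\}$ induce the square of a path. For each $i$, add a path $R_i$ on $d$ new vertices, all joined to $s_i$. Join the first vertex of $R_i$ also to $s_{i+1}$, or to $s_{f-1}$ if $i=f$. Call this graph $R$, and form $Q$ by appending $d$ leaves to each vertex of each $R_i$. Then $Q-F$ is a forest and $\Delta(Q)\le d+6$, so $f\Delta(Q)^2\le10n$.

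The graph $R$ is built from a triangle by repeatedly joining a new vertex to both ends of an edge. So $Q$ is $2$-degenerate, $R$ has a unique partition into three independent sets, and any two of these classes induce a connected graph. Each class contains a third of $F$ and a third of $R-F$. Every triangle of $G_8$ has exactly one vertex in $V_0$. In a copy of $Q$, the vertices of $R$ in $V_0$ would therefore form one class, and the other two classes would lie in a single $V_i$. These two classes and their leaves would give $2n/3$ vertices in $V_0\cup V_i$, which has at most $5n/8$ vertices.
\end{proof}

\end{document}
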